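\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{On typical admissible ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The admissible rank of a real point with respect to a real variety is the least length of a decomposition that is stable under complex conjugation. It is at most twice the complex rank. We show that typical admissible ranks can exceed the generic rank by a constant factor, already for rational curves. Our main result is that this does not happen for ternary forms: a general real ternary form of degree $d$ has admissible rank at most $(d+2)(d+3)/6$. Hence all typical admissible ranks of ternary forms are asymptotic to the generic rank. We determine them exactly for $3\le d\le 7$, $d=9$ and $d=13$.
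\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^N_\CC$ be an irreducible nondegenerate variety defined over $\RR$, and let $q$ be a real point of $\PP^N$. The complex rank of $q$ is the least number of points of $X$ whose span contains $q$. For the real rank these points must be real. The \emph{admissible rank}, introduced in \cite{BB}, lies between the two: one asks only that the set of points be stable under conjugation. We call such a decomposition \emph{self-conjugate}. A value of the admissible rank is \emph{typical} if it is attained on a nonempty Euclidean open subset of $\PP^N(\RR)$, see \cite{BV}.

Let $g$ be the generic complex rank. It is the least typical real rank when $X$ has Zariski dense real points \cite{BT}, so it is then also the least typical admissible rank. Adjoining the conjugate points to a complex decomposition shows that typical admissible ranks are at most $2g$. The problem is to locate the largest one between $g$ and $2g$.

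For binary forms the admissible and complex ranks agree \cite{BV}, although typical real ranks go up to about $2g$ \cite{Bl}. For ternary forms the problem amounts to asking when the varieties of sums of powers of a general real form have real points. It is known that $g$ terms do not always suffice. For quartics this follows from the existence of real Fano threefolds $V_{22}$ without real points, see \cite{KS} and \cite[\S4.3]{BBO}. Real points of these varieties in degrees up to $8$ are studied in \cite{MMSV}. In degree $d$ one has $g=\lceil (d+1)(d+2)/6\rceil$ for $d\ne2,4$ \cite{AH}, while the base locus of a real pencil of apolar curves gives a self-conjugate decomposition with about $d^2/4$ terms.

Ballico \cite{Ba} approaches upper bounds through generic uniqueness of decompositions on lower secant varieties. We recall the bound stated there, also for Veronese varieties, as $g+1$, but we have not been able to check its exact hypotheses and we do not use it. For curves, generic uniqueness holds on every proper secant variety \cite{CC}. The following result therefore shows that uniqueness alone cannot give any bound of the form $g+o(g)$.

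\begin{theorem}\label{thm:curves}
For every $k\ge1$ there is an irreducible real rational curve in $\PP^{18k}$, with Zariski dense real points and generic rank $9k+1$, which has a typical admissible rank at least $10k+1$.
\end{theorem}

The proof is in Section \ref{sec:curves}. The rest of the paper is about ternary forms, for which we solve the problem asymptotically.

\begin{theorem}\label{thm:main}
Consider real ternary forms of degree $d$.
\begin{enumerate}
\item\label{it:all} Outside a proper algebraic subset, the admissible rank is at most $(d+2)(d+3)/6$. In particular, all typical admissible ranks lie between $g$ and $g+(d+2)/3$.
\item\label{it:one} For $d=3,5,7,9,13$ the only typical admissible rank is $g$.
\item\label{it:two} The typical admissible ranks are $6$ and $7$ for $d=4$, and $10$ and $11$ for $d=6$.
\end{enumerate}
\end{theorem}

The cases $d=3,4,5,7$ can also be read from earlier work, see \cite{BBO,MMSV,RS}, except perhaps for the upper bound when $d=4$.

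If a general form has an odd number of decompositions of some kind, then conjugation fixes one of them. Minimal decompositions do not serve this purpose in general: there are $16$ of them for $d=8$ \cite{RS}. We count instead decompositions in which some of the points lie on a line and move there in a linear system. We prove that in every degree one of these counts is odd.

Section \ref{sec:limits} contains a compactness statement for schemes apolar to a general form. Section \ref{sec:count} uses it to obtain a recursion for the counts. Part (\ref{it:all}) is proved in Section \ref{sec:parity}, together with a version over other fields, and parts (\ref{it:one}) and (\ref{it:two}) in Section \ref{sec:small}. We do not know whether the excess over $g$ is unbounded for ternary forms. Our upper bounds do not apply to decompositions in which every point is real.

\section{Curves}\label{sec:curves}

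We bound the numbers of positive and of negative terms by two different tests, an idea used for ternary quartics in \cite[Corollary 4.5]{BBO}.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Fix distinct points $a_1,\dots,a_{6k}$ in the upper half plane, and put
$$V=\{P\in\RR[t]_{\le 24k}\mid P(a_i)=P(\bar a_i)\text{ for all }i\}.$$
Then $\dim V=18k+1$. Any $12k+2$ points of $\PP^1$ impose independent conditions in degree $24k$. So $V$ defines a morphism $\PP^1\to\PP^{18k}$ which identifies $a_i$ with $\bar a_i$ and identifies no other points. Let $X$ be its image. The real points of $X$ are the images of $\PP^1(\RR)$ and the $6k$ singular points. Secant varieties of curves have the expected dimension, so $g=9k+1$.

The two spaces
$$U_\pm=\{p\in\RR[t]_{\le12k}\mid p(\bar a_i)=\pm p(a_i)\text{ for all }i\}$$
have dimension $6k+1$. Each $F\in V^*$ defines a quadratic form $p\mapsto F(p^2)$ on both of them. Consider
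$$F_0(P)=\int_0^1P\,dt+T\sum_iP(a_i),\qquad T>0.$$
Its form on $U_+$ is positive definite. The values $p(a_i)$ for $p\in U_-$ are arbitrary purely imaginary numbers. Hence for large $T$ its form on $U_-$ has at least $6k$ negative eigenvalues. Both properties persist for $F$ near $F_0$.

Take a self-conjugate decomposition of such an $F$. Suppose that it has $r_+$ positive and $r_-$ negative terms from $\PP^1(\RR)$, that it has $b$ conjugate pairs, and that it uses $j$ singular points. Its length is $r=r_++r_-+2b+j$. A conjugate pair or a singular point contributes at most one eigenvalue of each sign to either form. Therefore
$$r_++b+j\ge6k+1,\qquad r_-+b+j\ge6k,$$
and so $r+j\ge12k+1$. If $F$ is also general, counting parameters gives $2(r-j)+j\ge18k+1$. The sum of the last two inequalities is $3r\ge30k+2$, so $r\ge10k+1$.
\end{proof}

\section{Limits of Apolar Schemes}\label{sec:limits}

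In this section and the next we work over $\CC$. Let $S=\CC[x,y,z]$ and $N_d=\dim S_d=\binom{d+2}2$. We regard a ternary form of degree $d$ as a functional $F\in S_d^*$, so that powers of linear forms become evaluations $\ev_v$. A finite scheme $Z\subset\PP^2$ is \emph{apolar} to $F$ if $F$ vanishes on $H^0(\cI_Z(d))$. It is \emph{$d$-independent} if $H^1(\cI_Z(d))=0$. A scheme of length $h$ has \emph{generic Hilbert function} if it is $j$-independent for all $j\ge0$ with $N_j\ge h$.

We use that $\Hilb^h(\PP^2)$ is irreducible of dimension $2h$ \cite{Fo}, and that the schemes of length $l\ge1$ supported at a given point form a family of dimension $l-1$ \cite{Br}.

\begin{prop}\label{prop:limits}
Let $e\ge0$ and $3h\le N_e+e+2$, and let $F\in S_e^*$ be general. Let $R$ be the local ring of a point on a smooth complex curve, and let $\cZ\subset\PP^2_R$ be finite and flat of length $h$. Suppose that the generic fiber of $\cZ$ is apolar to $F$ and has generic Hilbert function. Then the special fiber $Z_0$ is $e$-independent and apolar to $F$.
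\end{prop}

The proof combines Reider's use of unstable rank two sheaves \cite{Re} with Langton's elementary modifications \cite{La}. Put $D=e+3$, so that
\begin{equation}\label{eq:h}
h\le \frac{D(D-1)}6<\frac{3D^2}{16}.
\end{equation}

\subsection{Modifications of the Ideal Sheaf}
Let $\omega=\cO_{\PP^2}(-3)$. For a plane curve $B$ of degree $b$, possibly nonreduced, let $\omega_B=\omega(B)/\omega$. It has Euler characteristic $b(b-3)/2$. The degree of a torsion sheaf on $\PP^2$ is its first Chern class. Call a torsion sheaf \emph{small} if each of its subsheaves $T'$, say of degree $c'$, satisfies
$$\chi(T')\le c'(c'-3)/2.$$
A small sheaf has no nonzero subsheaf of finite length. Subsheaves and extensions of small sheaves are small, since $c(c-3)$ is superadditive for $c\ge0$. A nonzero subsheaf of $\omega_B$ has finite colength in $\omega_{B'}$ for a subcurve $B'\subset B$. Hence $\omega_B$ is small.

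Let $\pi$ be a uniformizer of $R$ and put $I=\cI_{\cZ}(e)$. We consider coherent subsheaves $E\subset I$ with the same generic fiber as $I$. They are flat over $R$, so $E_0=E/\pi E$ has the Hilbert polynomial of $\cI_{Z_0}(e)$. Let $T$ be the torsion subsheaf of $E_0$ and $c$ its degree. Then $E_0/T\cong\cI_{Z'}(e-c)$ for a finite scheme $Z'$.

Suppose that $T$ is small, and let $T_1\subset T$ have degree $a$. Define $h_1$ by $\chi(E_0/T_1)=\chi(\cO(e-a))-h_1$. Then
\begin{equation}\label{eq:length}
h_1=h-\Big(aD-\frac{a(a+3)}2\Big)+\chi(T_1)\le h-a(D-a).
\end{equation}
For $T_1=T$ this says that
\begin{equation}\label{eq:residual}
0\le\operatorname{length}Z'\le h-c(D-c).
\end{equation}
We call $E$ \emph{good} if $T$ is small and $c\le D/4$. The sheaf $I$ itself is good.

\begin{lemma}\label{lem:step}
Let $E$ be good, with $H^1(E_0)\ne0$. Then $E_0$ has a nonzero quotient $G$ which embeds in $\omega_{B'}$ for a curve $B'$ of degree at most $D/4$, and such that $E'=\ker(E\to G)$ is good. Moreover $E'_0$ has nonzero torsion.
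\end{lemma}

\begin{proof}
Serre duality gives a nonsplit extension $0\to\omega\to\mathcal E\to E_0\to0$. The torsion subsheaf $T_1$ of $\mathcal E$ embeds in $T$. Let $a\le D/4$ be its degree and put $\mathcal F=\mathcal E/T_1$. The torsion-free sheaf $\mathcal F(3)$ has rank two and Chern classes $D-a$ and $h_1$. By \eqref{eq:h} and \eqref{eq:length},
$$(D-a)^2-4h_1\ge D^2-4h+a(2D-3a)>0.$$
A slope semistable torsion-free sheaf of rank two satisfies $c_1^2\le4c_2$ \cite[Theorem 3.4.1]{HL}. So $\mathcal F$ is unstable, and there is a nonzero map $\varphi\colon\mathcal E\to\mathcal F\to\omega(b)$ with $2b<D-a$.

Since $b<D-c$, there is no nonzero map $E_0\to\omega(b)$. Thus $\varphi|_\omega$ is multiplication by a nonzero form $B$ of degree $b$. The image of $\varphi$ is not contained in $B\omega$, because the extension does not split. Hence $b>0$, and $\varphi$ induces a nonzero map $E_0\to\omega_B$. Let $G$ be its image.

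As $\pi E/\pi E'\cong G$, there is an exact sequence
$$0\to G\to E'_0\to\ker(E_0\to G)\to0.$$
The torsion of $E'_0$ is therefore an extension of a subsheaf of $T$ by $G$. It is nonzero and small, of degree $c'\le c+b<3D/4$. By \eqref{eq:h} and \eqref{eq:residual} we have $c'(D-c')<3D^2/16$, which forces $c'<D/4$. So $E'$ is good. Finally, $G$ embeds in $\omega_{B'}$ for a subcurve $B'$ of degree $\deg G\le c'$.
\end{proof}

\begin{lemma}\label{lem:stop}
Starting from $I$, the construction of Lemma \ref{lem:step} reaches after finitely many steps a good sheaf $E$ with $H^1(E_0)=0$. The sheaf $I/E$ is supported in dimension at most one.
\end{lemma}

\begin{proof}
Put $n=\lfloor D/4\rfloor$ and $k=e+2-n$. Every quotient $G$ that occurs satisfies $H^0(G(2-n))=0$, since $\omega_{B'}(2-n)$ is a negative twist of $\cO_{B'}$. Therefore all the sheaves constructed contain the subsheaf $J\subset I$ generated by the forms of degree $k$ over $R$ that vanish on $\cZ$.

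We have $k+1\ge3D/4$, so
$$N_{k-1}\ge\frac{9D^2-12D}{32}\ge\frac{D(D-1)}6\ge h.$$
The generic fiber of $\cZ$ is thus $(k-1)$-independent. Its ideal sheaf is then $k$-regular, and it is generated by forms of degree $k$. Hence $I/J$ is killed by a power of $\pi$. Some generator of $J$ is not divisible by $\pi$, because $\cZ$ is flat. So $I/J$ is supported in dimension at most one inside the special fiber. Each step lowers the sum of the lengths of $E/J$ at the generic points of the curves in this support, so the process stops.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limits}}
Take $E$ as in Lemma \ref{lem:stop}. Since $H^1(E_0)=0$, each section of $E_0$ lifts to a section of $E$. The lift is a form over $R$ that vanishes on $\cZ$, and so it is killed by $F$. Thus $F$ vanishes on the image of $H^0(E_0)\to S_e$. If no step was needed, then $E_0=\cI_{Z_0}(e)$ and we are done. Otherwise $1\le c\le D/4$, and we show that $F$ is not general.

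The map $E_0\to\cO(e)$ is nonzero. It has kernel $T$ and image $C\cdot\cI_{Z'}(e-c)$, where $C$ is a form of degree $c$. We claim that $C$ annihilates $T$. Let $\eta$ be the generic point of a curve in the special fiber, and let $Q$ be the stalk of $\cO_{\PP^2_R}(e)/E$ at $\eta$. It has finite length. Multiplication by $\pi$ on $Q$ has kernel $T_\eta$ and cokernel $\cO_{C,\eta}$, so these have equal lengths. It follows that $C$ kills $T_\eta$. Since $T$ has no subsheaf of finite length, the claim follows.

Multiplication by $C$ on $E_0$ now factors through a map $\cI_{Z'}(e-2c)\to E_0$. Its composite with $E_0\to\cO(e)$ is multiplication by $C^2$. Therefore
\begin{equation}\label{eq:square}
F(C^2A)=0\qquad\text{for all }A\in H^0(\cI_{Z'}(e-2c)).
\end{equation}
Here $e-2c\ge0$, since \eqref{eq:h} and \eqref{eq:residual} force $D\ge6$.

Let $h'$ be the length of $Z'$. Counting the choices of $C$, of $Z'$ and then of $F$, we see that the forms satisfying a condition \eqref{eq:square} make up a constructible set of dimension at most
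$$\frac{c(c+3)}2+2h'+\big(h'+N_e-N_{e-2c}\big).$$
We have $N_e-N_{e-2c}=2c(D-c)-3c$ and $h'\le h-c(D-c)$. So this dimension is at most
$$3h-c\Big(D-\frac{3(c-1)}2\Big)=3h-D-(c-1)\Big(D-\frac{3c}2\Big)\le3h-D<N_e.$$
There are finitely many pairs $(c,h')$, and a general $F$ avoids all these sets. \qed

\section{Decompositions with Points on a Line}\label{sec:count}

Let $L$ be the line $z=0$, and let $P_r$ be the space of binary forms of degree $r$ in $x,y$. We identify divisors of degree $r$ on $L$ with points of $\PP^r=\PP(P_r)$. Let $\alpha,\beta\ge0$ be integers such that $2\alpha+\beta\le d+1$ and $N_d-2\alpha-\beta$ is divisible by $3$. Put
$$r=\alpha+\beta,\qquad h=\frac{N_d-2\alpha-\beta}3.$$
Consider the $d$-independent sets made of $h$ points off $L$ and $r$ points on $L$. They exist, because $r\le d+1$ and $h+r\le N_d$. Let $Y$ be the variety of such sets together with a nonzero multiple of the evaluation in $S_d^*$ at each point. Its elements are decompositions of length
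\begin{equation}\label{eq:total}
h+r=\frac{N_d+\alpha+2\beta}3.
\end{equation}

For a general linear subspace $\Lambda\subset\PP^r$ of dimension $\alpha$, let $Y_\Lambda\subset Y$ be the locus where the divisor on $L$ belongs to $\Lambda$. It is irreducible of dimension $3h+r+\alpha=N_d$. We define $\nu_d(\alpha,\beta)$ as the number of points in a general fiber of the sum map $Y_\Lambda\to S_d^*$. For all other pairs we put $\nu_d(\alpha,\beta)=0$.

Equivalently, a general fiber of $Y\to S_d^*$ is empty or smooth of dimension $\beta$, and $\nu_d(\alpha,\beta)$ is the degree of its image cycle in $\PP^r$. In degree zero the only nonzero value is $\nu_0(0,1)=1$.

\begin{prop}\label{prop:rec}
Let $d\ge1$ and $m=d+1-2\alpha-\beta\ge0$. Then
\begin{equation}\label{eq:rec}
\nu_d(\alpha,\beta)=\sum_{\substack{\alpha',\beta'\ge0\\ \alpha'+2\beta'=m}}\binom{\alpha+\beta'}{\alpha}\,\nu_{d-1}(\alpha',\beta').
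\end{equation}
\end{prop}

We split a form into a polar and a binary form, as in the Horace method \cite{AH} and in \cite[Proposition 4.1]{BBO}, and we let the binary part tend to infinity.

\begin{proof}
We have $N_d-2\alpha-\beta=N_{d-1}+m$. If this is not divisible by $3$, both sides vanish. So let $3h=N_{d-1}+m$. Using $S_d=P_d\oplus zS_{d-1}$, write an element of $S_d^*$ as a pair $(f,F')$ with $f\in P_d^*$ and $F'\in S_{d-1}^*$. Choose $F'$, $\Lambda$ and $f$ general, and put
$$F_t=(t^{-1}f,F').$$
For all but finitely many $t$, the form $F_t$ has exactly $\nu_d(\alpha,\beta)$ decompositions in $Y_\Lambda$. Each is determined by a pair $(Z,p)$, where $Z$ is the set of points off $L$ and $p\in\Lambda$. The set $Z$ is apolar to $F'$. It also has generic Hilbert function, because a proper closed subset of $Y_\Lambda$ cannot dominate $S_d^*$.

\smallskip
\emph{Step 1: the limit problem.}
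Let $W\subset\Hilb^h(\PP^2)$ consist of the $(d-1)$-independent schemes apolar to $F'$. Let $W_k\subset W$ be the locus where $Z\cap L$ has length $k$, and let $q(Z)\in\PP^k$ be the equation of $Z\cap L$.

Consider any scheme of length $h$ whose intersection with $L$ has length $k$. Its part supported on $L$ has some length $k'\ge k$, and for given $k'$ these schemes form a family of dimension at most $2h-k'$. For $k'=k$ the family is $\PP^k\times\Hilb^{h-k}(\mathbb A^2)$, which is irreducible with reduced general member. The forms apolar to a given independent scheme make up a vector space of dimension $h$. As $F'$ is general, we get
$$\dim W_k\le3h-k-N_{d-1}=m-k.$$
Let $W_k^\circ\subset W_k$ be the locus where $Z$ is reduced and all coefficients of $F'$ on $Z$ are nonzero. The same count gives $\dim(W_k\setminus W_k^\circ)<m-k$.

By generic smoothness, the sum map on decompositions with $k$ points on $L$ is a submersion at every point over $F'$. Hence $W$ is smooth of dimension $m$ along $W_k^\circ$, and the $z$-coordinates of the $k$ points near $L$ are part of a system of local coordinates on $W$.

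A \emph{limit pair} is a pair $(Z,p)\in W_k\times\Lambda$, for some $k\le m$, such that
\begin{equation}\label{eq:limit}
f\big(p\,q(Z)\,A\big)=0\qquad\text{for all }A\in P_{d-r-k}.
\end{equation}
Note that $r+k\le d+1$, and we read $P_{-1}=0$. The triples $(Z,p,f)$ satisfying \eqref{eq:limit} form a vector bundle of rank $r+k$ over $W_k\times\Lambda$. Its dimension is at most $m+\alpha+r=d+1=\dim P_d^*$. Since $f$ and $\Lambda$ are general, there are finitely many limit pairs, and each has the following properties:
\begin{enumerate}
\item[(a)] $Z\in W_k^\circ$, and $p\,q(Z)$ has distinct roots;
\item[(b)] $f$ is a combination of the evaluations at these roots, with all coefficients nonzero;
\item[(c)] the projection of the bundle to $P_d^*$ is \'etale at $(Z,p,f)$.
\end{enumerate}

\smallskip
\emph{Step 2: the number of limit pairs.}
Fix $k$ and put $\beta'=m-k$, $\alpha'=2k-m$. If $\alpha'<0$, then $q$ has positive-dimensional fibers on $W_k^\circ$, so there are no limit pairs. If $2\alpha'+\beta'>d$, then $3(h-k)<N_{d-2}$. The $h-k$ points off $L$ then cannot be apolar to the general form $A\mapsto F'(zA)$, so $W_k^\circ$ is empty.

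In the remaining cases the image cycle $\Gamma$ of $W_k^\circ$ in $\PP^k$ has dimension $\beta'$ and degree $\nu_{d-1}(\alpha',\beta')$. Condition \eqref{eq:limit} is the vanishing on $\Lambda\times\Gamma$ of a section of $\cO(1,1)^{\oplus(\alpha+\beta')}$, since $d+1-r-k=\alpha+\beta'$. As $f$ varies these sections generate the bundle. So the zeros of a general one are simple on each component and avoid any given proper closed subset of it. Their number is $\binom{\alpha+\beta'}\alpha\deg\Gamma$. The right side of \eqref{eq:rec} is therefore the number of limit pairs.

\smallskip
\emph{Step 3: decompositions tend to limit pairs.}
After a finite base change, a branch of decompositions of $F_t$ at $t=0$ gives a flat family $\cZ\subset\PP^2_R$ and a form $\tilde p\in P_r\otimes R$ with nonzero reduction $p\in\Lambda$. Here $R$ is as in Proposition \ref{prop:limits}, and $t\in\pi R$. That proposition applies to $F'$ with $e=d-1$, because $m\le d+1$. So the special fiber $Z$ lies in some $W_k$.

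The finite $R$-module $M=H^0(\cO_{\cZ\cap L}(k))$ has $M/\pi M=P_k/\CC\,q(Z)$. By Nakayama's lemma, $P_k\otimes R\to M$ is onto. Since $q(Z)$ maps into $\pi M$, it has a lift $\tilde q\in P_k\otimes R$ that vanishes on $\cZ\cap L$.

Let $A\in P_{d-r-k}$. The restriction of $\tilde p\tilde qA$ to $\cZ$ is $z$ times a section of $\cO_{\cZ}(d-1)$. As $Z$ is $(d-1)$-independent, this section comes from some $H\in S_{d-1}\otimes R$. The form $\tilde p\tilde qA-zH$ vanishes at every point of the decomposition, so $F_t$ kills it. This means that
$$f(\tilde p\tilde qA)=t\,F'(H).$$
Reducing modulo $\pi$ gives \eqref{eq:limit}.

\smallskip
\emph{Step 4: each limit pair attracts exactly one decomposition.}
Fix a limit pair, and let $(Z,p)\in W\times\Lambda$ be near it. After a change of the coordinates $x,y$, write the $k$ points of $Z$ near $L$ as $(1,y_i,z_i)$, and the roots of $p$ as $(1,w_j)$. Let $b_i(Z)$ be the coefficients of $F'$ at these $k$ points. They are analytic functions and do not vanish.

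If $Z\cap L=\emptyset$, the requirement that the polar be $F'$ determines the coefficients on $Z$ of a decomposition of $F_t$. At $(1,y_i,z_i)$ the coefficient is $b_i/z_i$. So for $t\ne0$ the pair $(Z,p)$ gives a decomposition of $F_t$ exactly when there are scalars $\lambda_i,\mu_j$ with
\begin{equation}\label{eq:system}
\lambda_iz_i=t\,b_i(Z)\quad(1\le i\le k),\qquad
f=\sum_{i=1}^k\lambda_i\ev_{(1,y_i)}+\sum_{j=1}^r\mu_j\ev_{(1,w_j)}+t\rho(Z).
\end{equation}
Here $\rho(Z)\in P_d^*$ is the contribution of the other points of $Z$, and it is analytic.

These are $k+d+1$ equations in the $k+d+1$ unknowns $(Z,p,\lambda,\mu)$. At $t=0$ the limit pair gives a solution, and all its $\lambda_i$ and $\mu_j$ are nonzero by (b). The first $k$ equations then cut out $W_k^\circ$ transversally, so by (c) the Jacobian is invertible. For small $t\ne0$ there is thus exactly one nearby solution. It has $z_i\ne0$ and nonzero coefficients. Its support is $d$-independent, since $Z$ is $(d-1)$-independent and $r\le d+1$. So it belongs to $Y_\Lambda$.

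Conversely, the $k+r$ evaluations in \eqref{eq:system} are linearly independent. So if $t$ is small and $(Z,p)$ is close to the limit pair, then $(\lambda,\mu)$ is automatically close to its limit value. Together with Step 3, this gives a bijection between the limit pairs and the decompositions of $F_t$ for small $t\neq0$.
\end{proof}

\begin{remark}
As a check, note that $\nu_d(0,0)$ counts the decompositions of a general form with $N_d/3$ terms. For $d=5,7,8,10,11$ the recursion gives $1,5,16,320,2016$. The first three values are known, see \cite{RS}, and the last two agree with the numerical computations of \cite{HOOS}.
\end{remark}

\section{Ternary Forms of Any Degree}\label{sec:parity}

We need an elementary fact about the coefficients in \eqref{eq:rec}.

\begin{lemma}\label{lem:pascal}
For integers $n,b_0\ge0$, the matrix with entries $\binom{a+b}a$, where $0\le a\le n$ and $b_0\le b\le b_0+n$, has determinant $1$.
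\end{lemma}

\begin{proof}
The entry is a polynomial in $b$ of degree $a$ with leading coefficient $1/a!$. So the determinant is the Vandermonde determinant of $n+1$ consecutive integers, which is $\prod_{a\le n}a!$, divided by $\prod_{a\le n}a!$.
\end{proof}

\begin{prop}\label{prop:odd}
Let $\ell$ be a prime. For every $d\ge0$ there is a pair $(\alpha,\beta)$ with $\alpha+2\beta\le d+2$ such that $\ell$ does not divide $\nu_d(\alpha,\beta)$.
\end{prop}

\begin{proof}
Let $\Sigma_d$ be the set of pairs with $\nu_d(\alpha,\beta)\not\equiv0\pmod\ell$. We first show that
\begin{equation}\label{eq:min}
2(\alpha+\beta)\le d+2\quad\text{whenever $(\alpha,\beta)$ minimizes $\alpha+2\beta$ on $\Sigma_d$.}
\end{equation}
This is clear for $d=0$. For $d\ge1$ put $m=d+1-2\alpha-\beta$ and $n=\lfloor m/2\rfloor$. Suppose that $\beta\ge2n+2$. By minimality the pairs $(\alpha+i,\beta-2i)$, for $1\le i\le n+1$, are not in $\Sigma_d$. They all have the same value of $m$, so \eqref{eq:rec} gives
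$$\sum_{\beta'=0}^n\binom{\alpha+i+\beta'}{\beta'}\nu_{d-1}(m-2\beta',\beta')\equiv0\pmod\ell,\qquad1\le i\le n+1.$$
By Lemma \ref{lem:pascal}, $\ell$ divides every $\nu_{d-1}(m-2\beta',\beta')$. Then it divides $\nu_d(\alpha,\beta)$, a contradiction. Hence $\beta\le2n+1\le m+1$, which is \eqref{eq:min}.

In particular a minimizing pair has $\alpha+2\beta\le d+2$. It remains to show, by induction, that $\Sigma_d$ is nonempty. We have $\Sigma_0=\{(0,1)\}$. Suppose that $\Sigma_d\ne\emptyset$, and now let $m$ be the minimum of $\alpha'+2\beta'$ on it. Then $u=d+2-m$ is nonnegative. By \eqref{eq:min}, every pair $(m-2\beta',\beta')$ in $\Sigma_d$ satisfies
$$\frac{m-u}2\le\beta'\le\frac m2.$$
Modulo $\ell$, the vector $\big(\nu_d(m-2\beta',\beta')\big)_{\beta'}$ is therefore nonzero and supported on at most $\lfloor u/2\rfloor+1$ consecutive integers. By \eqref{eq:rec},
$$\nu_{d+1}(\alpha,u-2\alpha)=\sum_{\beta'}\binom{\alpha+\beta'}\alpha\nu_d(m-2\beta',\beta'),\qquad0\le\alpha\le\lfloor u/2\rfloor.$$
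Lemma \ref{lem:pascal} shows that these numbers are not all divisible by $\ell$. So $\Sigma_{d+1}\ne\emptyset$.
\end{proof}

\begin{cor}\label{cor:real}
If $\nu_d(\alpha,\beta)$ is odd, then a general real ternary form of degree $d$ has admissible rank at most $(N_d+\alpha+2\beta)/3$.
\end{cor}

\begin{proof}
Real points are Zariski dense in the Grassmannian, so we may take $\Lambda$ real. For a real form outside a proper algebraic subset, conjugation acts on its $\nu_d(\alpha,\beta)$ decompositions in $Y_\Lambda$. An involution of a set of odd cardinality has a fixed point. Its length is given by \eqref{eq:total}.
\end{proof}

Since $(N_d+d+2)/3=(d+2)(d+3)/6$, Proposition \ref{prop:odd} with $\ell=2$ and Corollary \ref{cor:real} prove Theorem \ref{thm:main}(\ref{it:all}). Using all primes gives a statement over other fields.

\begin{cor}
Let $K$ be a subfield of $\CC$, and let $F$ be a general ternary form of degree $d$ over $K$. Consider the finite extensions of $K$ over which $F$ has a reduced apolar scheme of length at most $(d+2)(d+3)/6$. Their degrees have greatest common divisor $1$.
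\end{cor}

\begin{proof}
For each of the finitely many pairs with $\alpha+2\beta\le d+2$, choose $\Lambda$ general and defined over $\mathbb Q$. The fiber of $Y_\Lambda$ over $F$ is a finite \'etale $K$-scheme of degree $\nu_d(\alpha,\beta)$. By Proposition \ref{prop:odd}, for every prime $\ell$ one of these schemes has a closed point of degree prime to $\ell$.
\end{proof}

\section{Ternary Forms of Small Degree}\label{sec:small}

The table lists all pairs with $\nu_d(\alpha,\beta)$ odd for $2\le d\le13$, and the bound that Corollary \ref{cor:real} gives. Each row follows from the previous one by \eqref{eq:rec}. For $d=1$ the only such pair is $(0,0)$.

\[
\begin{array}{r|l|r|r}
d&\text{pairs with }\nu_d(\alpha,\beta)\text{ odd}&g&\text{bound}\\ \hline
2&(0,3),\ (1,1)&3&3\\
3&(0,1)&4&4\\
4&(0,3)&6&7\\
5&(0,0)&7&7\\
6&(0,7),\ (1,5),\ (2,3),\ (3,1)&10&11\\
7&(0,0),\ (0,3)&12&12\\
8&(0,3),\ (0,9),\ (1,7),\ (2,5),\ (3,3),\ (4,1)&15&17\\
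9&(0,1),\ (2,0)&19&19\\
10&(1,7),\ (3,3)&22&25\\
11&(0,3)&26&28\\
12&(0,7)&31&35\\
13&(0,0)&35&35
\end{array}
\]

\medskip
This proves Theorem \ref{thm:main}(\ref{it:one}) and the upper bounds in (\ref{it:two}). The following lower bounds, which come from known arguments, complete the proof.

\begin{prop}
For $d=4$ and $d=6$, the admissible rank exceeds $g$ on a nonempty open set.
\end{prop}

\begin{proof}
A self-conjugate decomposition of a general quartic with six terms is a real point of its variety of polar hexagons. This variety has no real points for a nonempty open set of real quartics, by \cite[Theorem 1.1]{KS}, as explained in \cite[\S4.3]{BBO}.

For sextics we use the signature argument of \cite[Proposition 1.3]{MMSV}. By Hilbert \cite{Hi} there is a nonnegative ternary sextic $P$ which is not a sum of squares. The cone of sums of squares is closed. So there is a nonempty open set of real $F\in S_6^*$ with $F(P)<0$ and such that $A\mapsto F(A^2)$ is positive definite on the $10$-dimensional space of real cubics. A conjugate pair of terms contributes at most one positive eigenvalue to this form. A self-conjugate decomposition of $F$ with at most $10$ terms would thus consist of real points with positive coefficients. This would give $F(P)\ge0$, a contradiction.
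\end{proof}

{\small
\begin{thebibliography}{MMSV}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, {\it J. Algebraic Geom.} {\bf 4} (1995), 201--222.

\bibitem[Ba]{Ba} E. Ballico, Partially complex ranks for real projective varieties, arXiv:1906.03806.

\bibitem[BB]{BB} E. Ballico, A. Bernardi, Typical and admissible ranks over fields, arXiv:1604.02342.

\bibitem[BV]{BV} E. Ballico, E. Ventura, Labels of real projective varieties, arXiv:1909.11170.

\bibitem[BBO]{BBO} A. Bernardi, G. Blekherman, G. Ottaviani, On real typical ranks, arXiv:1512.01853.

\bibitem[Bl]{Bl} G. Blekherman, Typical real ranks of binary forms, {\it Found. Comput. Math.} {\bf 15} (2015), 793--798.

\bibitem[BT]{BT} G. Blekherman, Z. Teitler, On maximum, typical and generic ranks, {\it Math. Ann.} {\bf 362} (2015), 1021--1031.

\bibitem[Br]{Br} J. Brian\c con, Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$, {\it Invent. Math.} {\bf 41} (1977), 45--89.

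\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, On the concept of $k$-secant order of a variety, {\it J. London Math. Soc.} {\bf 73} (2006), 436--454.

\bibitem[Fo]{Fo} J. Fogarty, Algebraic families on an algebraic surface, {\it Amer. J. Math.} {\bf 90} (1968), 511--521.

\bibitem[HOOS]{HOOS} J. D. Hauenstein, L. Oeding, G. Ottaviani, A. J. Sommese, Homotopy techniques for tensor decomposition and perfect identifiability, arXiv:1501.00090.

\bibitem[Hi]{Hi} D. Hilbert, \"Uber die Darstellung definiter Formen als Summe von Formenquadraten, {\it Math. Ann.} {\bf 32} (1888), 342--350.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KS]{KS} J. Koll\'ar, F.-O. Schreyer, Real Fano 3-folds of type $V_{22}$, in {\it The Fano Conference}, Univ. Torino, 2004, 515--531.

\bibitem[La]{La} S. G. Langton, Valuative criteria for families of vector bundles on algebraic varieties, {\it Ann. of Math.} {\bf 101} (1975), 88--110.

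\bibitem[MMSV]{MMSV} M. Micha{\l}ek, H. Moon, B. Sturmfels, E. Ventura, Real rank geometry of ternary forms, arXiv:1601.06574.

\bibitem[RS]{RS} K. Ranestad, F.-O. Schreyer, Varieties of sums of powers, {\it J. Reine Angew. Math.} {\bf 525} (2000), 147--181.

\bibitem[Re]{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, {\it Ann. of Math.} {\bf 127} (1988), 309--316.

\end{thebibliography}}
\end{document}
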